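\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
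\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Low-rank matrix recovery at the optimal rate from two moments and from 3-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear norm minimization reconstructs matrices of approximately low rank from few noisy linear measurements. Kabanava, Kueng, Rauhut and Terstiege proved uniform and stable guarantees of this kind for measurement matrices whose entries are independent with four finite moments, and for projectors drawn from a complex projective 4-design. We lower both requirements to the least possible order. First, $m\geq Cr(n_1+n_2)$ measurements recover all $n_1\times n_2$ matrices of rank $r$ under a second moment bound and a small ball condition alone. The entries need not be independent, and no moment of order less than two will do. Second, $m\geq Crn$ projectors drawn from any complex projective 3-design recover all Hermitian $n\times n$ matrices of rank $r$. Earlier bounds for 3-designs, and even for stabilizer states, were cubic in $r$. This proves a conjecture of Gilles, with no logarithmic factor. The number of measurements, the order of the design and the exponent in the failure probability are all optimal. For positive semidefinite matrices we obtain the same guarantee for constrained least squares. The main new tool is an entropy bound for the large values of quadratic forms on a 3-design.
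\end{abstract}

\maketitle

\section{Introduction}

A matrix of low rank has far fewer degrees of freedom than entries, and it can often be computed from correspondingly few linear measurements. This fact is used in quantum tomography, phase retrieval and statistics. It is well understood for Gaussian measurements \cite{RFP,CP}. In this article we ask how many moments a random measurement has to share with the Gaussian model for recovery to succeed at the same sampling rate.

The setup is as follows. Let $\KK$ be $\RR$ or $\CC$, and let $V$ be a real-linear subspace of $\KK^{n_1\times n_2}$, for instance the whole space or the space $\CH_n$ of Hermitian $n\times n$ matrices. Measurement matrices $A_1,\dots,A_m$ define the map
\[
\CA:V\to\KK^m,\qquad \CA(Z)=(\ip{A_j,Z})_{j=1}^m,\qquad \ip{A,Z}=\tr(ZA^*).
\]
Given $b=\CA(X)+\zeta$ with $\norm{\zeta}_{\ell_2}\leq\eta$, one estimates $X\in V$ by a solution $X^\sharp$ of
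\begin{equation}\label{eq:nn}
\min_{Z\in V}\norm{Z}_1\quad\text{subject to}\quad\norm{\CA(Z)-b}_{\ell_2}\leq\eta .
\end{equation}
Here $\norm{\cdot}_p$ is the Schatten $p$-norm. Write $X=X_r+X_c$, where $X_r$ is a best rank-$r$ approximation. For $0<\rho<1$ and a suitable $\tau$ we aim at the bound
\begin{equation}\label{eq:err}
\norm{X-X^\sharp}_2\leq\frac{2(1+\rho)^2}{(1-\rho)\sqrt r}\norm{X_c}_1+\frac{2(3+\rho)}{1-\rho}\,\tau\eta .
\end{equation}
We say that \eqref{eq:err} \emph{holds uniformly} if it holds for all $X\in V$, all $\zeta,\eta$ as above and all solutions $X^\sharp$. The letters $C,c$ denote positive universal constants, whose values may change from line to line.

\subsection{Robust recovery from measurement matrices with two finite moments}

Kabanava, Kueng, Rauhut and Terstiege \cite{KKRT} showed that \eqref{eq:err} holds uniformly with high probability for $m\gtrsim\rho^{-2}r(n_1+n_2)$, if the entries of the $A_j$ are independent, centered, of variance one and have bounded fourth moments. They apply Mendelson's small ball method \cite{KM,Men}, which calls for a bound on the operator norm of a signed sum of the $A_j$. Huang and Li \cite{HL} follow the same route for $A_j=a_ja_j^*$, where $a_j$ has independent entries with $4+\delta$ moments. Our first result dispenses with the operator norm. It needs neither higher moments nor independent entries.

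\begin{theorem}\label{th:two}
Let $0<\xi,q\leq1$, and let $A_1,\dots,A_m$ be independent copies of a random matrix $\Phi\in\KK^{n_1\times n_2}$ such that
\begin{align}
\EE|u^*\Phi v|^2&\leq1&&\text{for all unit vectors }u\in\KK^{n_1},\ v\in\KK^{n_2},\label{eq:second}\\
\PP(|\ip{\Phi,Z}|\geq\xi)&\geq q&&\text{for all }Z\in V\text{ with }\norm Z_2=1.\label{eq:sb}
\end{align}
Let $1\leq r\leq\min\{n_1,n_2\}$, $0<\rho<1$ and
\[
m\geq C\xi^{-2}q^{-4}\rho^{-2}r(n_1+n_2).
\]
Then with probability at least $1-e^{-cq^2m}$ the bound \eqref{eq:err} holds uniformly with $\tau=6/(\xi\sqrt{qm})$.

In particular, this applies with $\xi=\alpha/6$ and $q=\alpha^2/32$ if $\KK=\RR$ and the entries of $\Phi$ are independent with $\EE\Phi_{ij}=0$, $\EE\Phi_{ij}^2=1$ and $\EE|\Phi_{ij}|\geq\alpha>0$.
\end{theorem}

A bound $\EE\Phi_{ij}^4\leq C_4$ gives $\alpha=C_4^{-1/2}$ by H\"older's inequality, so the four moment theorem of \cite{KKRT} is a special case. For entries drawn from one fixed centered law, finite nonzero variance is now the only requirement. A bound on a moment of order $p<2$ is not enough, see Remark~\ref{rem:two}. Theorem~\ref{th:two} relies on the structure of low-rank matrices. The analogous statement for sparse vectors and $\ell_1$-minimization is false \cite{LM}; see also \cite{FXZT} for general sets.

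\subsection{Robust recovery of Hermitian matrices from 3-designs}

We turn to $V=\CH_n$ and to measurement matrices of rank one.

\begin{definition}[\cite{AE,KKRT}]
A finite set of unit vectors $w_i\in\CC^n$ with probabilities $p_i$ is an \emph{approximate $t$-design of $p$-norm accuracy $\theta_p$} if
\[
\Big\Vert\sum_ip_i(w_iw_i^*)^{\otimes t}-\int(ww^*)^{\otimes t}\,dw\Big\Vert_p\leq\binom{n+t-1}{t}^{-1}\theta_p ,
\]
where $dw$ is the uniform distribution on the unit sphere. It is a \emph{$t$-design} if $\theta_p=0$.
\end{definition}

Gross, Krahmer and Kueng \cite{GKK} proposed designs as a way to derandomize phase retrieval. They showed that a 2-design may require of the order of $n^2$ samples, even for $r=1$. For 4-designs, $m\geq Crn\log n$ samples suffice \cite{KRT,KKRT}, and Huang and Li \cite{HL} recently removed the logarithm.

The order $t=3$ is of special interest, because multiqubit stabilizer states and all other Clifford orbits are 3-designs \cite{KG,Webb,Zhu}, but in general not 4-designs. Kueng, Zhu and Gross \cite{KZG} proved recovery from $Cr^3n\log n$ samples of an arbitrary Clifford orbit. Gilles \cite{Gil} obtained this rate for all 3-designs, with $\tau$ of order $r/\sqrt m$, and conjectured that $r^3$ can be replaced by $r$. For pure states, $O(n)$ samples from a 3-design are used in \cite{YXZ}. The factor $r^3$ comes from a small ball probability of order $1/r$. The covariance estimates employed in \cite{HL} do not affect this probability, and for stabilizer states it really is that small (Remark~\ref{rem:stab}). Nevertheless, the conjecture is true, and no logarithm is needed.

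\begin{theorem}\label{th:design}
Let $\{p_i,w_i\}$ be a 3-design in $\CC^n$, or an approximate 3-design with $\theta_1\leq1/4$ or $\theta_\infty\leq1/(4n)$. Let $A_j=a_ja_j^*$, where $a_1,\dots,a_m$ are independent and equal $\sqrt n\,w_i$ with probability $p_i$. Let $1\leq r\leq n$, $0<\rho<1$ and
\[
m\geq C\rho^{-2}rn .
\]
Then with probability at least $1-e^{-c\rho^2m/r}$ the bound \eqref{eq:err} holds uniformly on $\CH_n$ with $\tau=C/\sqrt m$.
\end{theorem}

The sampling rate is optimal, since the Hermitian matrices of rank $r$ form a manifold of dimension $2rn-r^2\geq rn$. The order three is optimal by \cite{GKK}. The exponent $m/r$, which is at least of order $n$, is optimal by Remark~\ref{rem:stab}. The accuracy $\theta_1\leq1/4$ is the one assumed in \cite{KKRT,Gil}. In the operator norm those papers allow an accuracy that depends on $r$ instead of $n$, and we do not know whether Theorem~\ref{th:design} extends to that range.

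\subsection{Recovery of positive semidefinite matrices without regularization}

If $X\succcurlyeq0$, one may replace \eqref{eq:nn} by the program
\begin{equation}\label{eq:ls}
\min_{Z\succcurlyeq0}\norm{\CA(Z)-b}_{\ell_2},
\end{equation}
which does not involve $\eta$. This was justified in \cite{KKRT} for $Crn\log n$ samples from a 4-design. Here too we save one order of the design and the logarithm.

\begin{theorem}\label{th:psd}
Let $\CA$ be as in Theorem~\ref{th:design}, with $m\geq Crn$. With probability at least $1-e^{-cm/r}$, all $X,Z\succcurlyeq0$ and all $1\leq p\leq2$ satisfy
\[
\norm{Z-X}_p\leq\frac{C}{r^{1-1/p}}\norm{X_c}_1+\frac{Cr^{1/p-1/2}}{\sqrt m}\norm{\CA(Z)-\CA(X)}_{\ell_2}.
\]
\end{theorem}

\subsection{Notation}
For $Z\in\CH_n$ we write $Z_\pm\succcurlyeq0$ for the positive and negative parts, $|Z|=Z_++Z_-$, and $Z^\circ=Z-\frac{\tr Z}{n}\id$. The Euclidean norm of a tensor is $\norm\cdot_2$, and $\norm\cdot_{HS}$ is the Hilbert--Schmidt norm of a linear map on $\CH_n$. Relative entropy is denoted by $\KL$. The $\eps_i$ are independent uniform signs.

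\section{Applications}

A minimizer $Z^\sharp$ of \eqref{eq:ls} satisfies $\norm{\CA(Z^\sharp)-\CA(X)}_{\ell_2}\leq2\norm\zeta_{\ell_2}$. The two corollaries below therefore follow from Theorem~\ref{th:psd}.

\subsection{Phase retrieval}
Intensities $b_j=|a_j^*v|^2+\zeta_j$ of a signal $v\in\CC^n$ are linear measurements of $vv^*$.

\begin{corollary}
Draw $m\geq Cn$ vectors from a 3-design as in Theorem~\ref{th:design}. With probability at least $1-e^{-cm}$, for all $v$ and $\zeta$, every minimizer of \eqref{eq:ls} satisfies $\norm{Z^\sharp-vv^*}_2\leq C\norm\zeta_{\ell_2}/\sqrt m$.
\end{corollary}

\subsection{Quantum state tomography}
A quantum state is a matrix $X\succcurlyeq0$ of trace one. Its overlaps with stabilizer states can be measured by Clifford circuits.

\begin{corollary}
Let $n$ be a power of two, and let $a_j/\sqrt n$, $j=1,\dots,m$, be independent uniformly random stabilizer states, where $m\geq Crn$. With probability at least $1-e^{-cm/r}$, for all states $X$ and all $\zeta$, every minimizer of \eqref{eq:ls} satisfies
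\[
\norm{Z^\sharp-X}_1\leq C\norm{X_c}_1+C\sqrt{r/m}\,\norm\zeta_{\ell_2}.
\]
\end{corollary}

\begin{remark}\label{rem:stab}
Let $2r=2^l\leq n$, and let $Z=P\otimes e_1e_1^*$, where $P\neq\id$ is a Pauli matrix on the first $l$ qubits. For a stabilizer state $w$, the vector $(\id\otimes e_1^*)w$ is a multiple of a stabilizer state. It therefore has nonzero expectation value for at most $2r-1$ of the $4r^2-1$ matrices $P$. Hence some $P$ satisfies $\PP(w^*Zw\neq0)\leq1/(2r+1)$. With probability at least $e^{-m/(2r)}$, the rank-$r$ projectors $Z_+$ and $Z_-$ then produce identical data.
\end{remark}

\section{The null space property}

We work in the framework of \cite{KKRT}.

\begin{definition}
The map $\CA$ has the \emph{Frobenius robust rank null space property} of order $r$ with constants $0<\rho<1$ and $\tau>0$ if
\[
\norm{M_r}_2\leq\frac\rho{\sqrt r}\norm{M_c}_1+\tau\norm{\CA(M)}_{\ell_2}\qquad\text{for all }M\in V.
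\]
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{KKRT}}]\label{th:nsp}
If $\CA$ has this property, then \eqref{eq:err} holds uniformly.
\end{theorem}

The proof in \cite{KKRT} uses the property only for $M=X-X^\sharp$, so it is valid for every subspace $V$.

\begin{lemma}\label{lm:nsp}
Suppose that $\norm{\CA(Z)}_{\ell_2}\geq1/\tau$ for all $Z\in V$ with $\norm Z_2=1$ and $\norm Z_1\leq2\sqrt r/\rho$. Then \eqref{eq:err} holds uniformly.
\end{lemma}

\begin{proof}
If $\norm{M_r}_2>\rho\norm{M_c}_1/\sqrt r$, then $\norm M_1\leq(1+\rho^{-1})\sqrt r\norm{M}_2\leq2\rho^{-1}\sqrt r\norm M_2$. In this case $\norm{M_r}_2\leq\norm M_2\leq\tau\norm{\CA(M)}_{\ell_2}$. So Theorem~\ref{th:nsp} applies.
\end{proof}

\section{Measurement matrices with two finite moments}

In this section we deduce Theorem~\ref{th:two} from the following statement, which will also be used for designs.

\begin{proposition}\label{pr:sb}
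Let $A_1,\dots,A_m$ be independent copies of a random matrix $\Phi$ satisfying \eqref{eq:second}. Let $s\geq1$, $0<\xi,q\leq1$ and $m\geq C\xi^{-2}q^{-4}s(n_1+n_2)$. With probability at least $1-e^{-cq^2m}$, every $Z\in\KK^{n_1\times n_2}$ with $\norm Z_1\leq\sqrt s$ and $\PP(|\ip{\Phi,Z}|\geq\xi)\geq q$ satisfies
\[
\#\{j:|\ip{A_j,Z}|\geq\xi/4\}\geq qm/2 .
\]
\end{proposition}

The proof combines a VC bound with Maurey's random approximation, as Lecu\'e and Mendelson \cite{LM} do for sparse vectors; see also \cite{Oli}. The additional observation is that, with Gaussian atoms of rank one, the same VC bound also controls the variance of the approximation.

\begin{proof}
Put $\delta=q/70$ and $k=\lceil128s/(\xi\delta)^2\rceil$. Let $P$ be the law of $\Phi$, and let $P_m$ be the empirical law of the $A_j$. A matrix $W$ of rank at most $k$ is a product of an $n_1\times k$ and a $k\times n_2$ matrix. So $|\ip{A,W}|^2\geq1$ is a polynomial inequality of degree four in at most $2k(n_1+n_2)$ real parameters. By Warren's theorem, the corresponding sets of matrices $A$ form a class of VC dimension $d\leq Ck(n_1+n_2)$, see \cite{GJ}. The expected supremum of $|P_m-P|$ over such a class is at most $C\sqrt{d/m}$ \cite[Theorem 8.3.23]{Ver}. By the bounded differences inequality and by scaling, with probability at least $1-e^{-\delta^2m/2}$,
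\begin{equation}\label{eq:vc}
\big|(P_m-P)\{A:|\ip{A,W}|\geq t\}\big|\leq\delta\qquad\text{whenever }\rank W\leq k,\ t>0 .
\end{equation}
Fix a sample for which this holds.

Let $Z$ be as in the statement, with singular value decomposition $Z=\norm Z_1\sum_i\pi_iu_iv_i^*$, so that $\sum_i\pi_i=1$. For independent real standard Gaussian vectors $\gamma,\gamma'$ put
\[
g=\sum_i\sqrt{\pi_i}\gamma_iu_i,\qquad h=\sum_i\sqrt{\pi_i}\gamma_iv_i,\qquad h'=\sum_i\sqrt{\pi_i}\gamma_i'v_i .
\]
Given $A$, let $B_{il}=\sqrt{\pi_i\pi_l}\ip{A,u_iv_l^*}$ and $\nu(A)=\norm B_2$. Then $\EE\nu(\Phi)^2\leq1$ by \eqref{eq:second}.

For fixed $A$, the variable $\ip{A,gh'^*}=\gamma^TB\gamma'$ has second absolute moment $\nu(A)^2$ and fourth absolute moment at most $9\nu(A)^4$. By the Paley--Zygmund inequality, its modulus is at least $\nu(A)/2$ with probability at least $1/16$. Hence \eqref{eq:vc} and Markov's inequality give
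\begin{equation}\label{eq:nu}
P_m\{\nu\geq2\delta^{-1/2}\}\leq16\,\EE_{\gamma,\gamma'}P_m\{|\ip{A,gh'^*}|\geq\delta^{-1/2}\}\leq16\big(\delta+\delta\,\EE\nu(\Phi)^2\big)\leq32\delta .
\end{equation}

Now let $W$ be the average of $k$ independent copies of $\norm Z_1gh^*$. Then $\rank W\leq k$ and $\EE W=Z$. Since $\gamma^TB\gamma$ has variance at most $2\norm B_2^2$, we have $\EE_W|\ip{A,W-Z}|^2\leq2s\nu(A)^2/k$. We apply Chebyshev's inequality, then \eqref{eq:vc}, and then Chebyshev's inequality again:
\begin{align*}
q&\leq\EE_WP\{|\ip{A,W}|\geq\xi/2\}+\frac{8s}{k\xi^2}\leq\EE_WP_m\{|\ip{A,W}|\geq\xi/2\}+2\delta\\
&\leq P_m\{|\ip{A,Z}|\geq\xi/4\}+P_m\{\nu\geq2\delta^{-1/2}\}+\frac{128s}{k\xi^2\delta}+2\delta .
\end{align*}
By \eqref{eq:nu}, the last three terms add up to at most $35\delta=q/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Proposition~\ref{pr:sb} with $s=4r/\rho^2$ gives $\norm{\CA(Z)}_{\ell_2}\geq\frac\xi4\sqrt{qm/2}$ for all $Z$ considered in Lemma~\ref{lm:nsp}. This proves the first part. For independent entries, \eqref{eq:second} is clear. If $\norm Z_2=1$, then symmetrization, Jensen's inequality and Khintchine's inequality yield
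\[
\EE|\ip{\Phi,Z}|\geq\frac12\EE\Big|\sum_{i,j}\eps_{ij}|\Phi_{ij}|Z_{ij}\Big|\geq\frac12\EE\Big|\sum_{i,j}\eps_{ij}(\EE|\Phi_{ij}|)Z_{ij}\Big|\geq\frac\alpha{2\sqrt2}.
\]
As $\EE\ip{\Phi,Z}^2=1$, the Paley--Zygmund inequality gives \eqref{eq:sb} with $\xi=\alpha/6$ and $q=\alpha^2/32$.
\end{proof}

\begin{remark}\label{rem:two}
Two moments are needed. Fix $1<p<2$, let $n_1=n_2=n$, and put $\pi=n^{-2}\log^2n$ and $B=\pi^{-1/p}$. Take independent symmetric entries whose modulus is $B$ with probability $\pi$ and $1$ otherwise. Then $|\Phi_{ij}|\geq1$ and $\EE|\Phi_{ij}|^p\leq2$. Let $m\leq B/3$, so that $m\pi\to0$ as $n\to\infty$. With probability tending to one, no $A_j$ has a large entry at position $(1,1)$, and each $A_j$ has a large entry at a position where no other $A_l$ has one. Indeed, these statements fail with probability at most $m\pi+me^{-n^2\pi/2}$. The restriction of $\CA$ to these $m$ positions is a square matrix that expands the $\ell_1$-norm by a factor of at least $B-m$. So there is $Z$ with $\CA(Z)=\CA(e_1e_1^*)$ and $\norm Z_1\leq\sum|Z_{ij}|\leq m/(B-m)\leq1/2$. Thus \eqref{eq:nn} fails for $r=1$ unless $m>\frac13(n/\log n)^{2/p}$.
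\end{remark}

\section{Rank one measurements generated by 3-designs}

Theorem~\ref{th:design} follows from Lemma~\ref{lm:nsp} and the next result, applied with $s=16r/\rho^2$.

\begin{theorem}\label{th:lower}
Let $\CA$ be as in Theorem~\ref{th:design}, let $s\geq1$ and $m\geq Csn$. With probability at least $1-e^{-cm/s}$,
\[
\norm{\CA(Z)}_{\ell_2}\geq c\sqrt m\qquad\text{for all }Z\in\CH_n\text{ with }\norm Z_2=1,\ \norm Z_1\leq\sqrt s/2 .
\]
\end{theorem}

Since $\norm Z_1\leq\sqrt n\norm Z_2$, we may and do assume $s\leq4n$. Let $a$ be distributed as the $a_j$, so that $\norm a_{\ell_2}^2=n$. Unless marked otherwise, $\EE$ refers to $a$, and functions are defined on the finite range of $a$. Put
\[
Y_Z=a^*Za,\qquad x=aa^*-\id,\qquad W_{ijk}=a_ia_j\bar a_k-a_i\delta_{jk}-a_j\delta_{ik}.
\]
Here and in Sections~\ref{sec:mom} and~\ref{sec:signs}, subscripts on $a$ denote coordinates. Note that $\ip{x,Z}=Y_Z-\tr Z=Y_{Z^\circ}$.

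Proposition~\ref{pr:sb} handles all $Z$ for which $Y_Z$ has a constant small ball probability. For the remaining $Z$, a fixed part of $\EE Y_Z^2$ comes from rare large values. A sample of size $m$ can support a union bound over about $e^{m/\lambda^2}$ functions of height $\lambda$. We show that the values of $Y_Z$ above $\lambda$ are described by a family whose entropy is smaller than $sn/\lambda^2$ by a factor that is summable over dyadic $\lambda$. We then treat all heights together. Decompositions by height, combined with Maurey's method, were used for the restricted isometry property by Bourgain \cite{Bou} and by Haviv and Regev \cite{HR}. The summable gain is new and comes from the third moment of the design.

\subsection{Moment estimates}\label{sec:mom}

Part (c) of the next lemma is essentially the variance bound for classical shadows \cite{HKP}.

\begin{lemma}\label{lm:mom}
Let $u$ be a unit vector, $Z\in\CC^{n\times n}$, and $\chi$ a complex function.
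\begin{enumerate}
\item[(a)] $\frac14\leq\EE|u^*a|^2\leq2$ and $\frac18\norm Z_2^2\leq\EE|Y_Z|^2\leq2(\norm Z_2^2+|\tr Z|^2)$. In particular, $\EE|\ip{x,Z}|^2\leq2\norm Z_2^2$, and $\Phi=aa^*/2$ satisfies \eqref{eq:second}.
\item[(b)] $\norm{\EE\chi x}_2^2\leq2\,\EE|\chi|^2$ and $\norm{\EE\chi W}_2^2\leq6\,\EE|\chi|^2$.
\item[(c)] $\EE|u^*a|^2|\ip{x,Z}|^2\leq16\norm Z_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be uniform on the sphere of radius $\sqrt n$. Its moments of bidegree $(t,t)$ are those of a standard complex Gaussian vector multiplied by $d_t$, where $d_1=1$, $d_2=\frac n{n+1}$ and $d_3=\frac{n^2}{(n+1)(n+2)}\leq d_2^2$. Let $P(z)=\sum M_{ijk}z_iz_j\bar z_k$, with $M$ symmetric in $i,j$. Put $v_i=\sum_jM_{ijj}$ and $\ell(z)=\sum v_iz_i$. Wick's formula gives
\[
\EE|P(z)|^2=d_3\big(2\norm M_2^2+4\norm v_2^2\big),\qquad\EE P(z)\overline{\ell(z)}=2d_2\norm v_2^2 .
\]
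We have $|P(z)|^2=\tr\big(B(zz^*)^{\otimes3}\big)$ with $B_{(i'j'k),(ijk')}=M_{ijk}\overline{M_{i'j'k'}}$. This matrix has Frobenius norm $\norm M_2^2$ and rank at most $n^2$. Hence $\norm B_\infty\leq\norm M_2^2$ and $\norm B_1\leq n\norm M_2^2$. Either hypothesis on the accuracy therefore gives
\[
\big|\EE|P(a)|^2-\EE|P(z)|^2\big|\leq\frac{n^3}4\binom{n+2}3^{-1}\norm M_2^2=\frac32d_3\norm M_2^2\leq\frac34\EE|P(z)|^2 .
\]
Apply this to $P(z)=(u^*z)\norm z_{\ell_2}^2/n$. Apply it also to $P(z)=z_i\,z^*Zz$, sum over $i$, and use $\EE|z^*Zz|^2=d_2(\norm Z_2^2+|\tr Z|^2)$. This proves (a).

Next, $\sum M_{ijk}W_{ijk}=P(a)-2\ell(a)\norm a_{\ell_2}^2/n$ is again a polynomial of bidegree $(2,1)$. Since $\norm v_2^2\leq n\norm M_2^2$,
\[
\EE|P(z)-2\ell(z)|^2\leq2\norm M_2^2+4(1-d_2)^2\norm v_2^2\leq3\norm M_2^2 .
\]
Thus $\EE|\sum M_{ijk}W_{ijk}|^2\leq6\norm M_2^2$. This extends to all tensors $M$, because $W$ is symmetric in $i,j$. Now (b) follows by duality, and (c) follows from $(u^*a)\ip{x,Z}=\sum\bar u_iZ_{kj}W_{ijk}+u^*Za$.
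\end{proof}

Multiplying the definition of $W$ by $\bar a_l$ gives the identity
\begin{equation}\label{eq:id}
a_i\bar a_lx_{jk}=\bar a_lW_{ijk}+\delta_{ik}x_{jl}+\delta_{ik}\delta_{jl}.
\end{equation}
It implies that, after any bounded reweighting of the design, the second moment of $x$ differs appreciably from a multiple of the identity in only $O(n)$ of the $n^2$ directions.

\begin{lemma}\label{lm:hs}
For a real function $\chi$ define $R_\chi:\CH_n\to\CH_n$ by $R_\chi Z=\EE[\chi\ip{x,Z}x]-(\EE\chi)Z$. Then $\norm{R_\chi}_{HS}^2\leq36\,n\,\EE\chi^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:id}, the complex-linear extension of $R_\chi$ has the entries
\[
\EE\chi(x_{il}x_{jk}-\delta_{ik}\delta_{jl})=\EE\chi\bar a_lW_{ijk}+\delta_{ik}\EE\chi x_{jl}-\delta_{il}\EE\chi x_{jk}.
\]
By Lemma~\ref{lm:mom}(b), the first tensor on the right has squared norm at most $6\sum_l\EE\chi^2|a_l|^2=6n\EE\chi^2$. Each of the other two has squared norm at most $2n\EE\chi^2$.
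\end{proof}

\subsection{Representation by random signs}\label{sec:signs}

We encode $Z$ by a Gaussian measure of small relative entropy, in the spirit of the PAC-Bayesian method \cite{AC,Oli}. Let $B_s=\{Z\in\CH_n:\norm Z_2\leq1,\ \norm Z_1\leq\sqrt s\}$. For $Z\in B_s$ put
\[
\Sigma_\pm=\frac{3-\norm Z_1/\sqrt s}{2n}\id+\frac{Z_\pm}{\sqrt s},\qquad\alpha_\pm=a^*\Sigma_\pm a,\qquad D=\alpha_++\alpha_-=3+\frac{\ip{x,|Z|}}{\sqrt s}.
\]
Then
\begin{equation}\label{eq:sigma}
\Sigma_\pm\succcurlyeq\id/n,\qquad\alpha_\pm\geq1,\qquad\tr\Sigma_++\tr\Sigma_-=3,\qquad\norm{\Sigma_\pm}_\infty\leq\norm{\Sigma_\pm}_2\leq4/\sqrt s .
\end{equation}
Let $\mu_Z$ be the law of a pair $\omega=(g_+,g_-)$ of independent circular complex Gaussian vectors with covariances $\Sigma_+$ and $\Sigma_-$. Let $\mu_*$ be the law of such a pair with both covariances equal to $\id/n$. By \eqref{eq:sigma},
\begin{equation}\label{eq:kl}
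\KL(\mu_Z\Vert\mu_*)=\sum_\pm\big(n\tr\Sigma_\pm-n-\log\det(n\Sigma_\pm)\big)\leq n .
\end{equation}
Define $h_\omega(a)=\sign(|a^*g_+|-|a^*g_-|)$. Under $\mu_Z$, the variables $|a^*g_\pm|^2$ are independent and exponential with means $\alpha_\pm$. So $h_\omega(a)$ has mean $(\alpha_+-\alpha_-)/D$, and
\begin{equation}\label{eq:f}
f_Z:=\sqrt s\int h_\omega\,d\mu_Z(\omega)=\frac{Y_Z}D,\qquad|f_Z|\leq\min\{|Y_Z|/2,\sqrt s\}.
\end{equation}

The correlations between these signs are governed by the real positive semidefinite kernels
\[
\kappa_\pm(a,a')=\frac{|a^*\Sigma_\pm a'|^2}{\alpha_\pm(a)\alpha_\pm(a')},
\]
which equal one on the diagonal. Put also $G(a,a')=\ip{x(a),x(a')}$. For a kernel $K$ and a real function $\chi$ write $[K;\chi]=\EE K(a,a')\chi(a)\chi(a')$, where $a'$ is an independent copy of $a$.

\begin{lemma}\label{lm:ker}
Let $K$ be a pointwise product of $d\geq1$ factors, each equal to $\kappa_+$ or $\kappa_-$. Then
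\[
[K;\chi]\leq\frac Cs\EE\chi^2,\qquad[KG;\chi]\leq\frac C{\sqrt s}\EE\chi^2+C\,\one_{\{d=1\}}(\EE|\chi|)^2 .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be one of the factors, with corresponding $\Sigma$ and $\alpha$, and put $\tilde\chi=\chi/\alpha$. By Lemma~\ref{lm:mom}(b) and \eqref{eq:sigma},
\[
[\kappa;\chi]=\norm{\Sigma^{1/2}(\EE\tilde\chi x)\Sigma^{1/2}+(\EE\tilde\chi)\Sigma}_2^2\leq Cs^{-1}\EE\chi^2 .
\]
Our hypotheses are unitarily invariant, so we may take $\Sigma$ diagonal, with entries $\sigma_i$. Then \eqref{eq:id} and Lemma~\ref{lm:mom}(b) give
\begin{align*}
[\kappa G;\chi]&=\sum_{i,j,k,l}\sigma_i\sigma_l|\EE\tilde\chi a_i\bar a_lx_{jk}|^2\\
&\leq18\norm\Sigma_\infty\EE\tilde\chi^2\alpha+6\norm\Sigma_\infty(\tr\Sigma)\EE\tilde\chi^2+3(\tr\Sigma)^2(\EE\tilde\chi)^2\leq Cs^{-1/2}\EE\chi^2+C(\EE\tilde\chi)^2 .
\end{align*}
This settles the case $d=1$. For $d\geq2$ write $K=\kappa K'$. By the Schur product theorem, $K'(a,a')=\sum_qu_q(a)u_q(a')$ with real functions satisfying $\sum_qu_q^2=1$. Apply the two estimates above to $\chi u_q$ and sum over $q$. The first gives the claim for $[K;\chi]$. The second gives $[KG;\chi]\leq Cs^{-1/2}\EE\chi^2+C[K';\tilde\chi]$, and the first claim bounds the last term.
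\end{proof}

\subsection{Entropy of the large values}

Let $k\geq3$ be odd. For $|u|\leq1$ let $\beta(u)$ be the expected majority of $k$ independent signs with mean $u$, and put $\beta(u)=\sign u$ for $|u|>1$. The function $\beta$ is odd. On $[-1,1]$ we have $\beta'(u)=\beta'(0)(1-u^2)^{(k-1)/2}$, where $\beta'(0)=\EE|\eps_1+\dots+\eps_k|\in[\sqrt{k/2},\sqrt k]$. Consequently
\begin{equation}\label{eq:beta}
\tfrac13\min\{\sqrt k|u|,1\}\leq|\beta(u)|\leq\min\{\sqrt k|u|,1\},\qquad0\leq u^2\beta'(u)\leq2/\sqrt k .
\end{equation}
Define
\[
\phi(y)=y\,\beta\Big(\frac y{3\sqrt s}\Big)^2,\qquad F(Z)=\EE[\phi(Y_Z)x].
\]
For $\boldsymbol\omega=(\omega_1,\dots,\omega_{2k})$ let
\[
H=H_{\boldsymbol\omega}=\sign\Big(\sum_{l\leq k}h_{\omega_l}\Big)\sign\Big(\sum_{l>k}h_{\omega_l}\Big).
\]
Although $H(a)$ is a single noisy sign, the noise nearly cancels when we average over the design.

\begin{lemma}\label{lm:noise}
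If $Z\in B_s$ is traceless and $\boldsymbol\omega$ has law $\mu_Z^{\otimes2k}$, then
\[
\EE_{\boldsymbol\omega}\norm{R_HZ-F(Z)}_2^2\leq C\Big(\frac ks+\frac1k\Big).
\]
\end{lemma}

\begin{proof}
Write $Y=Y_Z=\ip{x,Z}$, so that $\EE Y^2\leq2$. Let $\bar H=\EE_{\boldsymbol\omega}H=\beta(Y/(D\sqrt s))^2$. By \eqref{eq:beta}, $\EE\bar H\leq k/s$. We estimate the three terms in
\begin{equation}\label{eq:three}
R_HZ-F(Z)=\EE[(H-\bar H)Yx]-(\EE H)Z+\EE[(\bar HY-\phi(Y))x].
\end{equation}

By \eqref{eq:beta}, the derivative of $y\beta(y/(D\sqrt s))^2$ with respect to $D>0$ has modulus at most $4\sqrt{s/k}$. Hence $|\bar HY-\phi(Y)|\leq4|\ip{x,|Z|}|/\sqrt k$. By Lemma~\ref{lm:mom}, the third term has squared norm at most $C/k$.

For the other two terms, list the $4k$ Gaussian vectors in $\boldsymbol\omega$ as $g_l$, with corresponding $\alpha_l\in\{\alpha_\pm\}$ and $\kappa_l\in\{\kappa_\pm\}$. For fixed $a$, the sign $H(a)$ is a function of the independent standard exponential variables $E_l(a)=|a^*g_l|^2/\alpha_l(a)$. Expand it in the orthonormal Laguerre polynomials:
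\[
H(a)=\sum_{\nu\in\mathbb N_0^{4k}}c_\nu(a)\prod_lL_{\nu_l}(E_l(a)),\qquad c_0=\bar H,\qquad\sum_\nu c_\nu^2=1 .
\]
Since $H$ is a product of two independent signs, each with squared mean $\bar H$, Bessel's inequality gives
\begin{equation}\label{eq:first}
\sum_{|\nu|=1}c_\nu^2\leq2\bar H .
\end{equation}
For jointly circular standard complex Gaussians $z,z'$ with correlation $\varrho$, the Hille--Hardy formula states that $\EE L_p(|z|^2)L_q(|z'|^2)=\delta_{pq}|\varrho|^{2p}$. So the covariance of $H(a)$ and $H(a')$ is $\sum_{\nu\neq0}c_\nu(a)c_\nu(a')\kappa^\nu(a,a')$, where $\kappa^\nu=\prod_l\kappa_l^{\nu_l}$. Lemma~\ref{lm:ker} now yields
\[
\EE_{\boldsymbol\omega}(\EE H)^2=(\EE\bar H)^2+\sum_{\nu\neq0}[\kappa^\nu;c_\nu]\leq\EE\bar H+\frac Cs\leq\frac{Ck}s .
\]
Together with the Cauchy--Schwarz inequality and \eqref{eq:first}, it also yields
\[
\EE_{\boldsymbol\omega}\norm{\EE[(H-\bar H)Yx]}_2^2=\sum_{\nu\neq0}[\kappa^\nu G;c_\nu Y]\leq\frac C{\sqrt s}\EE Y^2+C\sum_{|\nu|=1}\EE c_\nu^2\,\EE Y^2\leq\frac C{\sqrt s}+\frac{Ck}s .
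\]
Insert these bounds into \eqref{eq:three} and use $2/\sqrt s\leq k/s+1/k$.
\end{proof}

Let $S_\lambda(y)=\sign(y)\max\{|y|-\lambda,0\}$ denote soft thresholding, and let
\[
T=\{Z\in\CH_n:\norm Z_2=1,\ \norm Z_1\leq\sqrt s/2,\ |\tr Z|\leq3\}.
\]
For $Z\in T$ we have $Z,Z^\circ\in B_s$ and $1/8\leq\EE Y_Z^2\leq20$.

\begin{proposition}\label{pr:entropy}
Let $1\leq\lambda\leq\sqrt s$ and $t=\min\{\lambda,\sqrt s/\lambda\}$. There is a finite set $\mathcal V$ of real functions such that
\[
\log|\mathcal V|\leq C\,\frac{sn}{\lambda^2}\,t^{-1/2}\qquad\text{and}\qquad\min_{v\in\mathcal V}\EE\big(S_\lambda(Y_Z)-v\big)^2\leq Ct^{-1/4}\quad\text{for all }Z\in T .
\]
\end{proposition}

\begin{proof}
Put $k_0=s\lambda^{-2}t^{-1/2}\geq t^{3/2}$ and choose an odd $k\in[3k_0,5k_0]$. Let $\delta^2$ be the right-hand side in Lemma~\ref{lm:noise}, with a constant $C\geq1$. Since $k/s\leq5t^{-5/2}$, we have $k^{-1/2}\leq\delta\leq Ct^{-3/4}$.

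Let $\mathcal N$ be a finite set of traceless matrices in $B_s$ whose images under $F$ have mutual distances greater than $5\delta$. We claim that $\log|\mathcal N|\leq Ckn$. For $Z\in\mathcal N$ let
\[
\Omega_Z=\{\boldsymbol\omega:\norm{R_{H_{\boldsymbol\omega}}Z-F(Z)}_2\leq2\delta\}.
\]
Then $\mu_Z^{\otimes2k}(\Omega_Z)\geq1/2$ by Lemma~\ref{lm:noise}. Any two probability measures satisfy $\mu(\Omega)\log(1/\mu'(\Omega))\leq\KL(\mu\Vert\mu')+\log2$. So \eqref{eq:kl} gives $\mu_*^{\otimes2k}(\Omega_Z)\geq e^{-4kn}/4$. Hence one $\boldsymbol\omega$ lies in $N\geq|\mathcal N|e^{-4kn}/4$ of the sets $\Omega_Z$. For this $\boldsymbol\omega$, the corresponding $N$ points $R_HZ$ are $\delta$-separated. They lie in the image of the Frobenius unit ball under the single map $R_H$, and this ellipsoid has Gaussian width at most $\norm{R_H}_{HS}\leq6\sqrt n$ by Lemma~\ref{lm:hs}. Sudakov's inequality \cite[Theorem 7.4.1]{Ver} gives $\log N\leq Cn/\delta^2\leq Ckn$, which proves the claim.

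Take $\mathcal N$ maximal and put $\mathcal V=\{S_\lambda(Y_{Z'}):Z'\in\mathcal N\}$. Given $Z\in T$, there is $Z'\in\mathcal N$ with $\norm{F(Z^\circ)-F(Z')}_2\leq5\delta$. With $Y=Y_{Z^\circ}$ and $Y'=Y_{Z'}$ this implies
\[
\EE(\phi(Y)-\phi(Y'))(Y-Y')=\ip{F(Z^\circ)-F(Z'),Z^\circ-Z'}\leq10\delta .
\]
The function $\phi$ is nondecreasing. For $|y|\geq\lambda$ we have $\phi'(y)\geq\beta(\lambda/(3\sqrt s))^2\geq ct^{-1/2}$ by \eqref{eq:beta}. Therefore
\[
(\phi(y)-\phi(y'))(y-y')\geq ct^{-1/2}(S_\lambda(y)-S_\lambda(y'))^2\qquad(y,y'\in\RR),
\]
and $\EE(S_\lambda(Y)-S_\lambda(Y'))^2\leq Ct^{1/2}\delta\leq Ct^{-1/4}$. Finally, $S_\lambda(Y_Z)-S_\lambda(Y)$ has modulus at most $3$. It vanishes unless $|Y_Z|>\lambda$ or $|Y|>\lambda$, which has probability at most $22\lambda^{-2}\leq22t^{-1/4}$.
\end{proof}

\subsection{Test functions for spiky matrices}

Let $Z\in T$. Since $D=a^*(\Sigma_++\Sigma_-)a$, parts (a) and (c) of Lemma~\ref{lm:mom} and \eqref{eq:sigma} give $\EE Y_Z^2D\leq C$. By H\"older's inequality,
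\begin{equation}\label{eq:c0}
\EE f_Z^2\geq\frac{(\EE Y_Z^2)^3}{(\EE Y_Z^2D)^2}\geq c_0
\end{equation}
for a universal constant $0<c_0\leq1$. Let $L\geq2$ be a universal constant, to be fixed in Lemma~\ref{lm:test}. We call $Z\in T$ \emph{spiky} if
\[
\EE f_Z^2\one_{\{|f_Z|>L^2\}}\geq c_0/2 .
\]
By \eqref{eq:f}, spiky matrices exist only if $s>L^4$. We assume this for the rest of this subsection.

Put $\lambda_j=2^jL$ and $\Lambda_j=L\lambda_j$ for $0\leq j\leq J$, where $J$ is defined by $\sqrt s/2<\Lambda_J\leq\sqrt s$. Let $t_j$ and $\mathcal V_j$ be given by Proposition~\ref{pr:entropy} for $\lambda=\lambda_j$. Then $t_j\geq L2^{\min\{j,J-j\}}$, so
\begin{equation}\label{eq:sum}
\sum_jt_j^{-1/4}\leq CL^{-1/4},
\end{equation}
with $C$ independent of $L$.

Each tuple $(v_0,\dots,v_J)\in\mathcal V_0\times\dots\times\mathcal V_J$ defines a \emph{test function} $\psi=\sum_j\psi_j$ as follows. The \emph{level} of a point $a$ is the largest $j$ with $|v_j(a)|\geq\lambda_j$, if there is one. At points of level $j$ we put $\psi_j=\sign(v_j)\min\{|v_j|,\Lambda_j\}$, and elsewhere $\psi_j=0$. The $\psi_j$ have disjoint supports. Moreover, $(\psi_j,\dots,\psi_J)$ depends only on $(v_j,\dots,v_J)$, so it has at most $N_j=\prod_{i\geq j}|\mathcal V_i|$ possible values.

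\begin{lemma}\label{lm:test}
If $L$ is large enough, then for every spiky $Z$ there is a test function $\psi_Z$ with
\[
\EE\psi_Z^2\leq42\qquad\text{and}\qquad\EE\psi_Zf_Z\geq c_1:=c_0/8 .
\]
\end{lemma}

\begin{proof}
Write $Y=Y_Z$ and $f=f_Z$. Choose $v_j\in\mathcal V_j$ closest to $S_{\lambda_j}(Y)$ in mean square, let $\psi$ be the resulting test function, and put $e=\max_j|v_j-S_{\lambda_j}(Y)|$. By \eqref{eq:sum}, $\EE e^2\leq CL^{-1/4}$. We claim that at every point
\begin{equation}\label{eq:point}
|\psi|\leq|Y|+e,\qquad\psi f\geq\tfrac12f^2\one_{\{|Y|\geq4L\}}-2e|f| .
\end{equation}

By symmetry we may assume $Y\geq0$, so that $0\leq f\leq Y/2$. All $v_j$ lie in $[-e,Y+e]$, and hence so does $\psi$. This gives the first inequality. It also gives the second if $Y<4L$, or if $e>Y/4$, because then $f^2/2\leq ef$.

In the remaining case let $i$ be the largest index with $\lambda_i\leq Y/4$. Then $v_i\geq Y/2\geq\lambda_i$, so the point has a level $j\geq i$. If $j>i$, then $|v_j|\geq\lambda_j>Y/4\geq e$, which forces $v_j>Y/4$. So $v_j\geq f/2$ in either case. Also $\Lambda_j\geq\Lambda_i\geq f/2$, since $\Lambda_i\geq\lambda_{i+1}>Y/4$ if $i<J$, and $\Lambda_J>\sqrt s/2$. Thus $\psi\geq f/2$, and \eqref{eq:point} follows.

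Since $|f|>L^2$ implies $|Y|\geq4L$, taking expectations gives $\EE\psi f\geq c_0/4-CL^{-1/8}$ and $\EE\psi^2\leq40+CL^{-1/4}$. Neither $C$ nor $c_0$ depends on $L$.
\end{proof}

From now on $L$ is fixed. For $u>0$ put $u_j=\log N_j+u+(J-j+1)$. Then
\begin{equation}\label{eq:Gamma}
\sum_jN_je^{-u_j}\leq e^{-u},\qquad\Gamma:=\sum_j\Lambda_j\sqrt{u_j}\leq C\sqrt{s(n+u)} .
\end{equation}
For the second bound, use $\Lambda_j\leq2^{j-J}\sqrt s$ and
\[
\sum_j\Lambda_j\sqrt{\log N_j}\leq\sum_i\sqrt{\log|\mathcal V_i|}\sum_{j\leq i}\Lambda_j\leq CL\sqrt{sn}\sum_it_i^{-1/4}\leq C\sqrt{sn}.
\]

Estimating each level separately would lose a factor depending on $J$. The next lemma avoids this loss by means of the strong convexity of relative entropy. For the use of strong convexity in bounding Rademacher averages, see \cite{KST}.

\begin{lemma}\label{lm:rad}
Fix points $a_1,\dots,a_m$ in the range of $a$. With probability at least $1-e^{-u}$ over the signs,
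\[
\sum_{i=1}^m\eps_i\psi(a_i)f_Z(a_i)\leq C\sqrt{ms(n+u)}
\]
for all test functions $\psi$ and all $Z\in B_s$ with $\sum_i(\psi^2+f_Z^2)(a_i)\leq400m$.
\end{lemma}

\begin{proof}
For a probability measure $\mu$ define $z(\mu)\in\RR^m$ by $z_i(\mu)=\sqrt s\int h_\omega(a_i)\,d\mu(\omega)$. Let $\mathcal M$ be the convex set of all $\mu$ with $\KL(\mu\Vert\mu_*)<\infty$ and $\norm{z(\mu)}_{\ell_2}\leq20\sqrt m$. It contains $\mu_*$, since $z(\mu_*)=0$. With $\vartheta=\sqrt{sm/n}$ put
\[
U(y)=\sup_{\mu\in\mathcal M}\big(\ip{y,z(\mu)}-\vartheta\KL(\mu\Vert\mu_*)\big),\qquad y\in\RR^m .
\]
This function is convex and $20\sqrt m$-Lipschitz, and $U(0)=0$.

Let $\mu,\mu'\in\mathcal M$ have midpoint $\bar\mu$, and let $\Delta=\int|d\mu-d\bar\mu|$. By Pinsker's inequality,
\[
\frac{\KL(\mu\Vert\mu_*)+\KL(\mu'\Vert\mu_*)}2-\KL(\bar\mu\Vert\mu_*)=\frac{\KL(\mu\Vert\bar\mu)+\KL(\mu'\Vert\bar\mu)}2\geq\frac{\Delta^2}2 .
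\]
Also $|z_i(\mu)-z_i(\mu')|\leq2\sqrt s\Delta$. Using $\mu$ in the first and $\mu'$ in the second supremum, we obtain for $t\in\RR$
\begin{equation}\label{eq:smooth}
\frac{U(y+te_i)+U(y-te_i)}2\leq U(y)+\sup_{\Delta\geq0}\Big(|t|\sqrt s\Delta-\frac{\vartheta\Delta^2}2\Big)=U(y)+\frac{st^2}{2\vartheta}.
\end{equation}

For a test function put $y^{(j)}=\big(\eps_i\sum_{l\geq j}\psi_l(a_i)\big)_{i\leq m}$, so that $y^{(J+1)}=0$. Fix $j$ and $(\psi_j,\dots,\psi_J)$, and condition on the signs $\eps_i$ with $\psi_j(a_i)=0$. This fixes $y^{(j+1)}$, because the supports are disjoint. Repeated use of \eqref{eq:smooth} bounds the conditional mean of $U(y^{(j)})$ by $U(y^{(j+1)})+\frac s{2\vartheta}\sum_i\psi_j(a_i)^2$. A convex $K$-Lipschitz function of independent signs exceeds its mean by more than $K\sqrt{8v}$ with probability at most $e^{-v}$ \cite[Theorem 6.10]{BLM}. So with probability at least $1-e^{-u_j}$,
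\[
U(y^{(j)})\leq U(y^{(j+1)})+\frac s{2\vartheta}\sum_i\psi_j(a_i)^2+20\Lambda_j\sqrt{8mu_j}.
\]
By \eqref{eq:Gamma}, with probability at least $1-e^{-u}$ this holds for all $j$ and all test functions. Let $\psi$ and $Z$ be as in the statement. Then $\mu_Z\in\mathcal M$. Summing over $j$ and using \eqref{eq:kl}, we get
\[
\sum_i\eps_i\psi(a_i)f_Z(a_i)\leq\vartheta n+U(y^{(0)})\leq\vartheta n+\frac{200sm}\vartheta+C\sqrt m\,\Gamma\leq C\sqrt{ms(n+u)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

Let $\norm Z_2=1$ and $\norm Z_1\leq\sqrt s/2$. If $|\tr Z|>3$, then $\PP(|Y_Z|\geq1)\geq1/2$, because $\EE\ip{x,Z}^2\leq2$. If $Z\in T$ is not spiky, then \eqref{eq:c0} and \eqref{eq:f} give
\[
\frac{c_0}2\leq\EE f_Z^2\one_{\{|f_Z|\leq L^2\}}\leq\frac{c_0}4+L^4\,\PP(|Y_Z|\geq\sqrt{c_0}).
\]
In both cases Proposition~\ref{pr:sb} applies to $\Phi=aa^*/2$ with universal $\xi$ and $q$. It proves the assertion for all such $Z$ with probability at least $1-e^{-cm}$.

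It remains to treat the spiky matrices. Put $u=c_2m/s$, where $c_2$ is a small universal constant. If the constant in the hypothesis on $m$ is large enough, then $s(n+u)\leq2c_2m$.

Independent variables $\xi_i\in[0,1]$ satisfy $\EE e^{\xi_i}\leq e^{2\EE\xi_i}$, and hence $\PP(\sum\xi_i>2\sum\EE\xi_i+v)\leq e^{-v}$. Apply this to $\xi_i=\psi_j(a_i)^2/\Lambda_j^2$ with $v=u_j$, take a union bound, and sum over $j$. By \eqref{eq:Gamma} and Lemma~\ref{lm:test}, with probability at least $1-e^{-u}$ every spiky $Z$ satisfies
\begin{equation}\label{eq:psi}
\sum_i\psi_Z(a_i)^2\leq84m+\Gamma^2\leq100m .
\end{equation}

Let $\mathcal E$ be the event that some spiky $Z$ satisfies both $\sum_i\psi_Z(a_i)^2\leq100m$ and $\norm{\CA(Z)}_{\ell_2}\leq c_1\sqrt m/20$. We bound its probability by the classical double sample argument. Write $P_Z=\psi_Zf_Z$ and $Q_Z=\psi_Z^2+f_Z^2$. On $\mathcal E$ select such a $Z$. By \eqref{eq:f} and the Cauchy--Schwarz inequality,
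\[
\sum_iP_Z(a_i)\leq c_1m/4,\qquad\sum_iQ_Z(a_i)\leq200m .
\]
Let $a_1',\dots,a_m'$ be an independent second sample. We have $\EE P_Z\geq c_1$, $\EE P_Z^2\leq42s$ and $\EE Q_Z\leq47$. Since $m/s$ is large, the inequalities of Chebyshev and Markov show that, with conditional probability at least $1/2$,
\[
\sum_iP_Z(a_i')\geq c_1m/2,\qquad\sum_iQ_Z(a_i')\leq200m .
\]
Thus $\PP(\mathcal E)\leq2\PP(\mathcal E')$, where $\mathcal E'$ is the event that some spiky $Z$ satisfies
\[
\sum_i\big(Q_Z(a_i)+Q_Z(a_i')\big)\leq400m,\qquad\sum_i\big(P_Z(a_i')-P_Z(a_i)\big)\geq c_1m/4 .
\]

Exchange $a_i$ and $a_i'$ whenever $\eps_i=-1$. This preserves the joint law and the first condition, and it inserts the signs $\eps_i$ into the second. One of the sums $\sum_i\eps_iP_Z(a_i')$ and $\sum_i(-\eps_i)P_Z(a_i)$ must then be at least $c_1m/8$. For small $c_2$ this exceeds the bound of Lemma~\ref{lm:rad}. Applying that lemma to each sample, conditionally on both, gives $\PP(\mathcal E')\leq2e^{-u}$.

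Together with \eqref{eq:psi}, this shows that $\norm{\CA(Z)}_{\ell_2}>c_1\sqrt m/20$ for all spiky $Z$ with probability at least $1-5e^{-u}$. Since $m/s$ exceeds a large constant, the total failure probability is at most $e^{-cm/s}$. \qed

\section{Positive semidefinite matrices}

The argument in \cite{KKRT} requires a bound on the condition number of $\sum_jA_j$. We use Proposition~\ref{pr:sb} in its place, which preserves both the sampling rate and the probability of success.

\begin{lemma}\label{lm:trace}
Let $\CA$ be as in Theorem~\ref{th:design}, with $m\geq Cn$. With probability at least $1-e^{-cm}$,
\[
\norm M_1\leq18\norm{M_-}_1+\frac C{\sqrt m}\norm{\CA(M)}_{\ell_2}\qquad\text{for all }M\in\CH_n .
\]
\end{lemma}

\begin{proof}
It suffices to consider $M$ with $\norm M_1=1$ and $\norm{M_-}_1\leq1/18$. Lemma~\ref{lm:mom}(a) gives $\EE Y_M\geq\frac14\cdot\frac{17}{18}-\frac2{18}=\frac18$ and $\EE Y_M^2\leq4$. By the Paley--Zygmund inequality, $\PP(|Y_M|\geq1/16)\geq2^{-10}$. Proposition~\ref{pr:sb} with $\Phi=aa^*/2$ and $s=1$ now yields $\norm{\CA(M)}_{\ell_2}\geq c\sqrt m$ for all these $M$ simultaneously.
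\end{proof}

\begin{proof}[Proof of Theorem \ref{th:psd}]
We work on the intersection of the events in Lemma~\ref{lm:trace} and in Theorem~\ref{th:lower} with $s=72^2r$. Put $M=Z-X$ and $e=\norm{\CA(M)}_{\ell_2}/\sqrt m$. By Theorem~\ref{th:lower},
\begin{equation}\label{eq:last}
\norm M_2\leq\frac{\norm M_1}{36\sqrt r}+Ce .
\end{equation}
Since $-M\preccurlyeq X$, Weyl's monotonicity theorem shows that the $j$-th largest eigenvalue of $M_-$ is at most that of $X$. We use this for $j>r$ and the Cauchy--Schwarz inequality for $j\leq r$, and obtain $\norm{M_-}_1\leq\sqrt r\norm M_2+\norm{X_c}_1$. Lemma~\ref{lm:trace} and \eqref{eq:last} then give
\[
\norm M_1\leq\tfrac12\norm M_1+18\norm{X_c}_1+C\sqrt r\,e .
\]
Hence $\norm M_1\leq36\norm{X_c}_1+C\sqrt r\,e$, and $\norm M_2\leq\norm{X_c}_1/\sqrt r+Ce$ by \eqref{eq:last}. The inequality $\norm M_p\leq\norm M_1^{2/p-1}\norm M_2^{2-2/p}$ completes the proof.
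\end{proof}

\end{document}
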